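\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\sL}{{\mathsf L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]

\begin{document}

\title[Growth of isomonodromic deformations]{Growth of isomonodromic deformations of regular singular parabolic connections of spectral type}
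\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of the geometric Painlev\'e property for stable regular singular parabolic connections, with arbitrary genus, rank, spectral type, exponents and weights. Along any holomorphic disc of pointed curves, the Nevanlinna characteristic of an isomonodromic leaf is comparable to the mean energy of its monodromy, up to a power of a logarithm. In particular every leaf has order at most one, and this bound is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $g\geq0$ and $n\geq1$ with $2g-2+n>0$. Let $T$ be a quasi-projective scheme which is finite and \'etale over the moduli stack of $n$-pointed curves of genus $g$. Given a spectral type $(r^{(i)}_j)$ of rank $r$, a degree, local exponents and parabolic weights, Inaba and Saito \cite{IS} constructed the smooth quasi-projective relative moduli space
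\[
 M\longrightarrow T
\]
of stable regular singular parabolic connections. Building on \cite{IIS,In}, they proved in \cite[Theorem 4.1]{IS} the geometric Painlev\'e property: paths in $T$ lift to the leaves of the isomonodromic foliation. They assume that stability and semistability agree, that $rn-2r-2>0$ if $g=0$, and that $n>1$ if $g=1$.

This property does not say how large a leaf is, or how many poles a solution has. Let $\varphi\colon\Delta\to T$ be a holomorphic map from the unit disc, and let $\tilde\varphi\colon\Delta\to M$ be an isomonodromic lift with monodromy $\rho$. Embed $M$ in a projective space and put
\[
 \sT(R)=\int_0^R\frac{ds}{s}\int_{|t|<s}\tilde\varphi^*\omega_{FS},\qquad 0<R<1.
\]
If $f$ is a rational function on $M$ defined at some point of $\tilde\varphi(\Delta)$, then $f\circ\tilde\varphi$ has Nevanlinna characteristic $O(\sT(R)+1)$.

We determine the size of $\sT$ in terms of $\rho$. Let $X_t$ be the curve over $t\in\Delta$, and give the complement $X_t^\circ$ of the marked points its hyperbolic metric. Let $Y_t$ be obtained from $X_t^\circ$ by removing the cusps bounded by horocycles of length $1$. Put
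\[
 \se(t)=\inf_H\int_{Y_t}|H^{-1}dH|^2,\qquad
 \sE(R)=\sup_{s\leq R}\frac1{2\pi}\int_0^{2\pi}\se(se^{i\vartheta})\,d\vartheta .
\]
Here $H$ runs over the hermitian metrics on the flat bundle of $\rho$, written in flat frames. Put $\ell(R)=1+\log\frac1{1-R}$. Our main result (Theorems \ref{thm:lower} and \ref{thm:upper}) is that for every $\varphi$ and every initial point there is a constant $C$ with
\begin{equation}\label{eq:main}
 C^{-1}\sE(R)-C\ell(R)^2\ \leq\ \sT(R)\ \leq\ C\,\sE(R)+C\ell(R)^3 .
\end{equation}
None of the hypotheses of \cite[Theorem 4.1]{IS} is needed. The exponents may be resonant and $\rho$ may be reducible. We deduce (Theorem \ref{thm:one}) that
\begin{equation}\label{eq:one}
 \sT(R)=O\Bigl(\frac1{1-R}\Bigr)
\end{equation}
always holds, so that $f\circ\tilde\varphi$ has $O((1-R)^{-2})$ poles in $|t|<R$. This applies, for example, to the Schlesinger equations and to the Garnier, Fuji--Suzuki, Sasano and sixth matrix Painlev\'e systems discussed in \cite{IS}.

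The bound \eqref{eq:one} is attained for all $(g,n)$ with $\dim T>0$ and all $r\geq2$. If $g\geq1$, it is attained in every non-empty moduli space, by almost every initial point on a suitable disc (Theorem \ref{thm:sharp}). At the other extreme, unitary monodromy gives $\sT=O(\ell^3)$. We do not obtain an asymptotic equality in \eqref{eq:main}, and we do not claim that the powers of $\ell$ are optimal.

The existence of $\tilde\varphi$ without numerical hypotheses follows from a known construction \cite{Mal,Heu,LL}, which we recall in \S1. Growth estimates are known for the first, second and fourth Painlev\'e equations by Steinmetz \cite{St} and Shimomura \cite{Sh1}. Poles of the sixth equation near a critical point are studied in \cite{Sh2}. We know of no published estimate of the form \eqref{eq:main} or \eqref{eq:one} in arbitrary rank and genus.

Several ideas come from earlier work. Tau functions were treated as determinants of Cauchy--Riemann operators by Palmer \cite{Pa}, and upper bounds for such determinants were studied by Gillet and Soul\'e \cite{GS}. The functional of \S2 is the Wess--Zumino--Witten action. Meneses and Takhtajan \cite{MT} regularized it by Cholesky decomposition for unitary monodromy on the sphere. Lemma \ref{lem:flags} is a version, for differential forms, of the boundedness of the Borel class, due to Goncharov and to Bucher, Burger and Iozzi \cite{BBI}. For closed surfaces the energy is plurisubharmonic by Toledo \cite{To}.

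\section{Isomonodromic families over a disc}

A point of $M$ is a logarithmic connection $(E,\nabla)$ with filtrations $\{l^{(i)}_j\}$ of its fibers at the marked points $p_i$. The filtrations are equivalent to the lattices $\ker(E\to E|_{p_i}/l^{(i)}_j)$, which are again logarithmic connections.

\begin{Definition}\rm
Let $\pi\colon\cC\to B$ be a holomorphic family of curves with disjoint sections $D_i$. An \emph{isomonodromic family} is a holomorphic vector bundle on $\cC$ with an integrable connection having logarithmic poles along $\sum D_i$.
\end{Definition}

The leaves of the foliation of \cite{In,IS} locally classify isomonodromic families whose connection preserves the parabolic lattices.

\begin{Proposition}\label{prop:gpp}
Let $B$ be a ball. Every logarithmic connection $E_0$ on the central fiber $X_0$ extends uniquely to an isomonodromic family. Parabolic structures extend with it, and the spectral type, exponents and stability are preserved. Hence $M\to T$ has the geometric Painlev\'e property.
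\end{Proposition}

\begin{proof}
Write $\nabla=d+A(z)dz/z$ near $p_i$. Choose a smooth trivialization $\Phi\colon\cC\to X_0$ which is the identity on $X_0$, such that $\zeta_i=z\circ\Phi$ is a holomorphic equation of $D_i$ near $D_i$. Then $\Phi^*E_0$ is flat off the $D_i$ and is a holomorphic pullback near them, so it is an isomonodromic family. Pullback by $\Phi$ also transports the filtrations and the invariant subbundles, with their degrees and relative positions.

A horizontal homomorphism on $X_0$ extends over $\cC\setminus\bigcup D_i$. It extends across $D_i$ because, in the directions along $D_i$, it satisfies a linear system with holomorphic coefficients. This gives uniqueness. All points of a fiber of $M$ thus extend over the same ball, and paths lift.
\end{proof}

Suppose that $w=\zeta_ie^{u}$ is another holomorphic coordinate on a fiber. Parallel transport along $\zeta_ie^{su}$, $0\leq s\leq1$, identifies $\zeta_i^*E_0$ with $w^*E_0$. The identification is holomorphic at $p_i$, since it solves $dZ/ds=-uA(\zeta_ie^{su})Z$.

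From now on $B=\Delta$, and $\cE$ is the family classified by $\tilde\varphi$. We write $\langle f\rangle_R$ for the mean of $f$ on $|t|=R$, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $t$, on $R$, or on a variable hermitian metric. We use three standard facts.

\begin{itemize}
\item[(T1)] The family comes from a holomorphic family of Beltrami differentials vanishing at $t=0$ \cite{EKK}. So $X_t$ is $K(t)$-quasiconformal to $X_0$, where $K(t)=(1+|t|)/(1-|t|)$. Also each point of $X_0$ lies on a holomorphic section. These \emph{horizontal sections} are disjoint and include the $D_i$.
\item[(T2)] Give $Y_t$ the hyperbolic length element divided by the (smoothed) injectivity radius. It then has uniformly bounded geometry. Let $L(t)\gtrsim1$ be its area; its diameter is $O(L(t))$. If $t,t'$ have hyperbolic distance at most $1$, the marking is realized by a diffeomorphism which preserves the cusps and is uniformly bi-Lipschitz from $Y_t$ to $Y_{t'}$ (use \cite{DE}). In particular $L$ and $\se$ change by bounded factors.
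\item[(T3)] Write the cusps as $0<|w_i|<1$. The metric of $Y_t$, and $|dw_i|$ on the cusps, are uniformly comparable to the metric given by any continuous hermitian metric on the relative dualizing sheaf of the universal stable curve \cite{W2}. In particular $L\lesssim1+\sum\log(1/|q|)$, where $q$ runs over local equations of the boundary divisors.
\end{itemize}

Let $0=t_0,t_1,\dots,t_J=t$ divide the radius $[0,t]$ into steps of hyperbolic length $1$, the last possibly shorter. Then $J\lesssim\ell(|t|)$. Put
\[
 \sL(t)=\sum_jL(t_j),\qquad u_i=\log\frac{dw_i}{d\zeta_i}(p_i).
\]
The real part of $u_i$ is a well-defined function of $t$.

For Nevanlinna theory we refer to \cite{Ha}. If $\Psi\geq1$ is increasing, the meromorphic functions on $\Delta$ with characteristic $O(\Psi)$ form a field. By Valiron's estimate it is algebraically closed in the field of all meromorphic functions.

\begin{Lemma}\label{lem:base}
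The coordinates of $\varphi$ have characteristic $O(\ell)$. Moreover $\langle L\rangle_R$ and $\langle\re u_i\rangle_R$ are $O(\ell(R))$, and $\langle\sL\rangle_R=O(\ell(R)^2)$.
\end{Lemma}

\begin{proof}
Choose a Galois cover of $X_0$ of genus at least $2$, branched exactly at the marked points, and deform it with $X_t$. Its periods map $\Delta$ to Siegel space. By the Ahlfors--Schwarz lemma, the curvature of the Hodge line bundle is bounded by a multiple of the Poincar\'e form. Cusp forms have bounded Petersson norm, so by Jensen's formula a quotient of cusp forms of equal weight has characteristic $O(\ell)$. By Torelli's theorem and the finiteness of automorphism groups, the coordinates of $\varphi$ are algebraic over these quotients.

The rest follows from (T3) and the first main theorem. Indeed $L$ is bounded by a multiple of a proximity function of the boundary. Up to $O(1)$, the function $-\re u_i$ is the logarithm of the norm of the nowhere vanishing section $d\zeta_i$ of the cotangent line at $p_i$.
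\end{proof}

\section{The action of a hermitian metric}

Let $h$ be a hermitian metric on a flat bundle of rank $m$, with matrix $H$ in a flat frame. We view $H$ as an equivariant map to the nonpositively curved space $\cP=GL_m(\mathbf C)/U(m)$. Its differential is $\theta=\theta(h)=H^{-1}dH$.

Given a flat complete flag $\cF$, take a flat frame adapted to it and write $H=b^*b$, with $b$ upper triangular with positive diagonal. Put
\[
 \beta=db\,b^{-1},\qquad \omega_\cF=-\frac{i}{4\pi}\Tr(\beta\wedge\beta^*),\qquad
 \Xi=-\frac{i}{12\pi}\Tr\theta^3 .
\]
The last two forms are pulled back from $\cP$ and do not depend on the adapted frame. From $b\theta b^{-1}=\beta+\beta^*$, $d\beta=\beta^2$ and $\Tr\beta^3=0$ we get $d\omega_\cF=\Xi$.

\begin{Lemma}\label{lem:flags}
For flags $\cF,\cF',\cF''$ there are one-forms $\gamma$ and functions $B$ on $\cP$, bounded in terms of $m$ alone, such that
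\[
 \omega_{\cF'}-\omega_\cF=d\gamma_{\cF\cF'},\qquad
 \gamma_{\cF\cF'}+\gamma_{\cF'\cF''}+\gamma_{\cF''\cF}=dB_{\cF\cF'\cF''}.
\]
\end{Lemma}

\begin{proof}
Suppose first that $\cF,\cF'$ are adjacent, that is, they differ by exchanging two consecutive basis vectors. Then $\beta$ changes by a unitary gauge transformation in a $2\times2$ block, and the other entries contribute equally to the two forms. So we may pass to the subquotient of rank two. Put $\nu=H_{12}/H_{11}$, $s=|H_{12}|^2/\det H$ and $\vartheta=\arg H_{12}$. Then
\[
 \omega_\cF=-\frac{s}{2\pi}\,d\log|\nu|\wedge d\vartheta,\qquad
 \omega_{\cF'}-\omega_\cF=\frac{s}{2\pi}\,d\log\frac{s}{1+s}\wedge d\vartheta .
\]
We take the smooth form $\gamma=\frac1{2\pi}\log(1+s)\,d\vartheta$. It is bounded because $\sqrt s\,|d\nu/\nu|=|\beta_{12}|\leq|\theta|$. For general flags we sum these forms along a minimal gallery.

It remains to bound a primitive of the sum along a closed gallery of bounded length. The type of such a gallery is not reduced. By Tits' solution of the word problem \cite{AB}, boundedly many braid moves produce two consecutive steps of the same type, and the gallery can then be shortened. So it suffices to treat squares, hexagons and triangles. A square comes from commuting reflections and contributes zero.

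In the other two cases we have three vectors in a subquotient of rank three or two. Put $c_{ij}=H_{ij}/\sqrt{H_{ii}H_{jj}}$ and $p=c_{12}c_{23}c_{31}$. For $(i,j,k)$ cyclic put
\[
 x_k=|c_{ij}|^2,\quad \vartheta_k=\arg c_{ij},\quad \alpha_k=\arg(x_k-p),\quad l_k=\log(1-x_k).
\]
Put also
\[
 N=\frac{\det(c_{ij})}{\prod(1-x_k)},\qquad z_k=\frac{1-p}{1-x_k},\qquad z=\frac1p\prod(1-z_k).
\]
From $|p|^2=x_1x_2x_3$ and $\det(c_{ij})=1-\sum x_k+p+\bar p$ we get $1-z=(1-p)N$. The Bloch--Wigner function $\cD$ is bounded, and $d\cD(z)=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$. Substitution gives
\begin{equation}\label{eq:dilog}
 \sum l_k\,d\alpha_k=-d\Bigl(\cD(p)+\sum\cD(z_k)\Bigr)+\log|1-p|\,d\arg z-\log|z|\,d\arg(1-p).
\end{equation}
Modulo the $k$-th vector, the inner product of the other two has argument $\vartheta_k-\alpha_k$.

For a triangle this argument is constant, and $z=1$. So the sum $-2\pi\sum\gamma=\sum l_k\,d\vartheta_k$ has a bounded primitive by \eqref{eq:dilog}. For a hexagon the sum is
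\[
 \sum\bigl(l_k\,d\vartheta_k-(l_k+\log N)\,d(\vartheta_k-\alpha_k)\bigr)=\sum l_k\,d\alpha_k+\log N\,d\arg z .
\]
By \eqref{eq:dilog} it equals $-d(\cD(p)+\sum\cD(z_k)+\cD(z))$. These identities hold on a dense open set, and the bounds extend by continuity.
\end{proof}

Now let the base be a complex manifold, and put $a=\theta^{1,0}$. The Chern curvature is $F_h=\bar\partial a$. The equation $d\theta+\theta^2=0$ gives $\partial\Tr(a\wedge a^*)=\Tr(aF_h)+\Tr(a^2a^*)$. Applying $\bar\partial$, we find
\begin{equation}\label{eq:bc}
 \ch_2(h)=-dd^c\sigma,\qquad \sigma=\frac i{4\pi}\Tr(a\wedge a^*)+\omega^{1,1},
\end{equation}
for any two-form $\omega$ with $d\omega=\Xi$. For $\omega=\omega_\cF$ we get, in a unitary frame adapted to $\cF$,
\begin{equation}\label{eq:pos}
 \sigma_\cF=\frac i{4\pi}\Bigl(\sum_ka_{kk}\wedge\bar a_{kk}+2\sum_{j<k}a_{kj}\wedge\bar a_{kj}\Bigr)\geq0 .
\end{equation}

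Let $\cG$ be an isomonodromic family of rank $m$ over $\Delta$, with fibers $G_t$. Near each $p_i$, the method of Frobenius gives a frame $v_1,\dots,v_m$ of $G_0$ in which $A(z)$ is upper triangular with constant diagonal $\lambda_1,\dots,\lambda_m$, where
\begin{equation}\label{eq:order}
 \re\lambda_1\leq\dots\leq\re\lambda_m .
\end{equation}
We pull this frame back by $\zeta_i$. It defines a flat flag $\cF_i$ near $D_i$. For a smooth metric $h$ on $\cG$, put $f_1+\dots+f_k=\log\|v_1\wedge\dots\wedge v_k\|^2$. We omit the index $i$ from $\lambda_k$ and $f_k$.

\begin{Definition}\rm
A \emph{flag system} on $X_t^\circ$ is a finite partition of unity $(\chi_a)$, subordinate to open sets which carry flat flags $\cF_a$. The open sets are simply connected, except for one neighborhood of each $p_i$. That neighborhood carries $\cF_i$, and its function equals $1$ near $p_i$. The system is \emph{bounded} if this function equals $1$ on the whole cusp and $\sum|d\chi_a|\lesssim1$.
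\end{Definition}

Bounded flag systems exist by (T2). To a flag system we attach the form
\[
 \omega=\sum\chi_a\omega_{\cF_a}+\sum\chi_a\,d\chi_b\wedge\gamma_{ab}-\sum B_{abc}\,\chi_a\,d\chi_b\wedge d\chi_c ,
\]
where $\gamma$ and $B$ are chosen on each component of the intersections. Using $\sum d\chi_a=0$ we obtain
\begin{equation}\label{eq:collate}
 d\omega=\Xi-\sum B_{abc}\,d\chi_a\wedge d\chi_b\wedge d\chi_c .
\end{equation}

Fix a bounded flag system on $X_0^\circ$ and pull it back by $\Phi$. The last sum then vanishes, so \eqref{eq:bc} defines a form $\sigma$ off the $D_i$. For a smooth metric $h$ on $G_t$ we define the \emph{action}
\[
 \cA(t,h)=\lim_{\varepsilon\to0}\Bigl(\int_{X_t\setminus\bigcup\{|\zeta_i|<\varepsilon\}}\sigma+\sum_{i,k}|\lambda_k|^2\log\varepsilon\Bigr)-\sum_{i,k}\re\lambda_k\,f_k(p_i).
\]
Let $\cA_i(t,h)$ be the same expression for the $i$-th cusp alone, with $\sigma_{\cF_i}$ in place of $\sigma$. If we use $w_i$ in place of $\zeta_i$, the limit increases by $\sum|\lambda_k|^2\re u_i$ and $f_k(p_i)$ increases by $2\re(\lambda_ku_i)$. So the resulting quantity $\cA_i^w$ satisfies
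\begin{equation}\label{eq:change}
 \cA_i=\cA_i^w+\re\Bigl(u_i\sum_k\lambda_k^2\Bigr).
\end{equation}

\begin{Proposition}\label{prop:action}
\begin{itemize}
\item[(1)] For a smooth metric $h$ on $\cG$ we have $dd^c\cA(t,h_t)=-\pi_*\ch_2(h)$.
\item[(2)] For metrics $h,h'$ on $G_t$ we have $\cA(t,h)-\cA(t,h')\lesssim\sup\dist(h,h')\,\|F_h\|_{L^1}$.
\item[(3)] If $\bar f_k$ is the mean of $f_k$ on $|w_i|=1$, for any holomorphic frame on the cusp adapted to $\cF_i$ and equal to $(v_k)$ at $p_i$, then
\[
 \cA_i\geq-\sum_k\re\lambda_k\,\bar f_k-\sum_k|\lambda_k|^2\re u_i .
\]
\item[(4)] For a bounded flag system on $X_t^\circ$ and any metric $h$ on $G_t$,
\[
 \Bigl|\cA-\sum_a\int_{Y_t}\chi_a\sigma_{\cF_a}-\sum_i\cA_i\Bigr|\lesssim\int_{\operatorname{supp}d\chi}|\theta|+\sL(t).
\]
\end{itemize}
\end{Proposition}

\begin{proof}
Near $D_i$, let $\sigma^\circ\geq0$ be the form \eqref{eq:pos} for the trivial connection in the frame $(v_k)$. It is smooth and satisfies \eqref{eq:bc}. The terms of $\sigma_{\cF_i}$ and $\sigma^\circ$ with $j<k$ agree, being second fundamental forms of the same flag. The diagonal entries are $\partial f_k-\lambda_kd\zeta_i/\zeta_i$ and $\partial f_k$ respectively. Hence
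\[
 \sigma_{\cF_i}-\sigma^\circ=\frac i{4\pi}\sum|\lambda_k|^2\frac{d\zeta_i\wedge d\bar\zeta_i}{|\zeta_i|^2}
 +2\re\Bigl(\frac i{4\pi}\sum\lambda_k\,\bar\partial f_k\wedge\frac{d\zeta_i}{\zeta_i}\Bigr).
\]
The regularization of the first term is a closed current. Since $\bar\partial(d\zeta_i/\zeta_i)=2\pi i[D_i]$, the second term equals $\sum\re\lambda_k\,f_k[D_i]$ modulo $\partial$-exact and $\bar\partial$-exact currents. So $\cA$ is the direct image of a current whose $dd^c$ is $-\ch_2(h)$. This proves (1).

Write the same identity in the coordinate $w_i$ and integrate it over the cusp. By Stokes' theorem, the integral of $\sigma_{\cF_i}$ regularized by $w_i$ is at least $-\sum\re\lambda_k(\bar f_k-f_k(p_i))$. The differences $\bar f_k-f_k(p_i)$ do not depend on the holomorphic frame. This proves (3).

Donaldson's functional \cite{Do} is $\frac i{2\pi}\int_0^1\int_{X_t}\Tr(h_s^{-1}\dot h_sF_{h_s})\,ds$, taken along a path from $h'$ to $h$. In families its $dd^c$ is $\pi_*(\ch_2(h')-\ch_2(h))$. Extend $h,h'$ to metrics on $\cG$ which agree away from a neighborhood of $t$. By (1), $\cA(h)-\cA(h')$ differs from this functional by a harmonic function with compact support, so the two are equal. The functional is convex along geodesics, so it is at most its derivative at $s=1$. This proves (2).

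For (4), choose bounded flag systems at all $t_j$, beginning with the fixed one and ending with the given one. Trivialize the family over $[t_j,t_{j+1}]$ by (T2) and interpolate the two partitions of unity linearly. After extending $h$ in any way, we get a form $\omega'$ over $[0,t]$. It agrees with $\omega$ on $X_0$ and near the $D_i$. By \eqref{eq:collate} and Stokes' theorem, $\int_{X_t}(\omega-\omega')=O(\sum L(t_j))$. On $X_t$ the form $\omega'-\sum\chi_a\omega_{\cF_a}$ is $O(|\theta|+1)$ and vanishes where $d\chi=0$.
\end{proof}

\section{Lower bound for the growth of a leaf}

\begin{Theorem}\label{thm:lower}
We have $\sE(R)\lesssim\sT(R)+\ell(R)^2$.
\end{Theorem}

\begin{proof}
\emph{Step 1: an algebraic metric.}
Although $M$ need not be a fine moduli space, $\cG=\End\cE\oplus\det\cE$ is pulled back from an algebraic bundle with relative connection on $\cC_M$. The induced map of spaces of metrics is a totally geodesic embedding. Nearest point projection to its image is equivariant and does not increase distances. So it suffices to bound the energy of $\cG$. Let $m$ be its rank.

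On $\cC_M$, embed $\cG$ as a subbundle of a sum of copies of a very ample line bundle, and let $h_1$ be the metric induced by the Fubini--Study metric. For a suitable projective embedding of $\cC_M$, the curvature of $h_1$ is $O(\omega_{FS})$. By Crofton's formula, $\pi_*\omega_{FS}^2$ has as a potential the logarithmic mean of the Chow form of the fiber. This mean differs by $O(1)$ from the logarithm of the norm of the Chow coordinates, which define a morphism from $M$ to a projective space. Jensen's formula and Proposition \ref{prop:action}(1) therefore give
\begin{equation}\label{eq:h1}
 \langle\cA(t,h_1)\rangle_R=O(\sT(R)+1).
\end{equation}

Next, we have
\begin{equation}\label{eq:abel}
 -\sum_k\re\lambda_k\,f_k=\sum_{k<m}\re(\lambda_{k+1}-\lambda_k)(f_1+\dots+f_k)-\re\lambda_m\,(f_1+\dots+f_m).
\end{equation}
Let $b_i(t)$ be the value of \eqref{eq:abel} at $p_i$ for the metric $h_1$. By \eqref{eq:order}, the only subbundles of $\cG|_{D_i}$ occurring with nonzero coefficient are sums of generalized eigenspaces of the residue. These are algebraic over $M$. So their curvature is bounded by a Fubini--Study form pulled back from $M$, and
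\begin{equation}\label{eq:bi}
 \langle b_i\rangle_R=O(\sT(R)+1).
\end{equation}

\emph{Step 2: a balanced metric.}
Let $Z$ be the Zariski closure of $\tilde\varphi(\Delta)$. On the curve over its function field, choose a nonconstant rational function $z$, and a cyclic vector $\mu$ of $\cG^\vee$ for $\nabla_{z\,d/dz}$. Put $\mu_k=\nabla_{z\,d/dz}^k\mu$, so that $\mu_m=\sum_{k=1}^mc_k\mu_{m-k}$ with rational functions $c_k$. Choose a rational function $q$ whose poles dominate those of $\mu_0,\dots,\mu_{m-1}$. Let $\Sigma$ consist of the marked points and the zeros and poles of $z$, of $q$, of the nonzero $c_k$, and of $\mu_0\wedge\dots\wedge\mu_{m-1}$.

Spread these data out over a dense affine open set $U\subset Z$ over which $\Sigma$ is finite and \'etale. Let $y_j$ be affine coordinates of $U$ and put $\Lambda=\log(3+\sum|y_j\circ\tilde\varphi|^2)$. Then $\langle\Lambda\rangle_R\lesssim\sT(R)+1$. Fix $t$ with $\tilde\varphi(t)\in U$; this excludes only a discrete set.

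The set $\Sigma_t$ has bounded cardinality. So for a small fixed $\varepsilon$ there is a bounded flag system with $d\chi=0$ on the $\varepsilon$-neighborhood of $\Sigma_t$. To get one, compose a partition of unity with a uniformly Lipschitz map which collapses the components of this neighborhood and moves points by $O(\varepsilon)$. Let $Y^\varepsilon$ be the rest of $Y_t$.

Put $P=\sum_k|c_k|^{2\,m!/k}$. For $0\leq\delta<1$ put
\[
 \varpi_\delta=\Bigl(\frac{1+P}{1+\delta P}\Bigr)^{1/(2\,m!)},\qquad
 h^\delta=\delta h_1+\frac1{1+\delta|q|^2}\sum_{k<m}\varpi_\delta^{-2k}|\mu_k|^2 .
\]
For $\delta>0$ this is a smooth metric on $G_t$. It is induced from a sum of hermitian line bundles whose curvatures are combinations of Fubini--Study forms of bounded degree. The degree formula for subbundles bounds the second fundamental form in $L^2$. Hence $\|F_{h^\delta}\|_{L^1}\lesssim1$, uniformly in $\delta$.

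By (T3) and the \L ojasiewicz inequality, our metrics on $Y_t$ and on the cusps agree with the Fubini--Study metric up to factors $e^{O(\Lambda)}$. For the same reason $|\mu_k|_{h_1}^2/(1+|q|^2)\leq e^{O(\Lambda)}$ on $X_t$. Likewise $P$, $q$, $(h_1^{-1}h^0)^{\pm1}$, their derivatives and $\theta(h_1)$ are at most $e^{O(\Lambda)}$ on $Y^\varepsilon$. Take $h=h^\delta$ with $\delta=e^{-C\Lambda}$ and $C$ large. Then $\dist(h,h_1)\lesssim\Lambda$ everywhere, and $\theta(h)=\theta(h^0)+O(1)$ on $Y^\varepsilon$ in suitable unitary frames. By Proposition \ref{prop:action}(2),
\begin{equation}\label{eq:cost}
 \cA(t,h)\leq\cA(t,h_1)+O(\Lambda).
\end{equation}

A function of bounded valence without zeros or poles on a disc has bounded logarithmic derivative at the center. Thus $dz/z$ and $d\log\varpi_0$ are bounded on $Y^\varepsilon$. In the unitary coordinates $\varpi_0^{-k}\mu_k$ we therefore have
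\[
 a=\varpi_0\,\Gamma\,\frac{dz}z+O(1),
\]
where $\Gamma$ is the bounded companion matrix with entries $c_k/\varpi_0^k$.

Put $x=\varpi_0|dz/z|$ and, for any flat flag $\cF$, put $y=1+|\sigma_\cF|^{1/2}$. By \eqref{eq:pos}, $\varpi_0\Gamma\,dz/z$ is within $O(y)$ of a nilpotent matrix. Comparing characteristic polynomials gives $|c_k|\,|dz/z|^k\lesssim y(x+y)^{k-1}$ for all $k$. Since $\varpi_0\lesssim1+\max|c_k|^{1/k}$, we get $x\lesssim y$. Hence
\begin{equation}\label{eq:balanced}
 |\theta(h)|^2\lesssim1+|\sigma_\cF|\quad\text{on $Y^\varepsilon$, for every flat flag $\cF$.}
\end{equation}

\emph{Step 3: conclusion.}
Put $I=\int_{Y^\varepsilon}|\theta(h)|^2$. We claim that $\se(t)\lesssim I$. The omitted set lies in boundedly many disjoint small discs, each surrounded by an annulus of definite modulus. Moving the horocycles slightly, which changes $\se$ by a bounded factor, we may assume that these avoid the boundary. In each annulus choose a circle by Fubini's theorem, and fill it with a geodesic cone in $\cP$. By nonpositive curvature, the energy of the cone is bounded by a multiple of that of the annulus. This proves the claim.

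For $h_1$, the form $dd^c(f_1+\dots+f_k)$ is at least $-C\omega_{FS}$, and for $k=m$ it is also at most $C\omega_{FS}$. On a cusp $\omega_{FS}$ has bounded mass and density at most $e^{O(\Lambda)}$, so $\int\log(1/|w_i|)\,\omega_{FS}\lesssim\Lambda$. Now apply Jensen's formula to \eqref{eq:abel}, whose coefficients for $k<m$ are nonnegative. With $\dist(h,h_1)\lesssim\Lambda$ and Proposition \ref{prop:action}(3) we get
\[
 \cA_i(t,h)\geq b_i(t)-\sum_k|\lambda_k|^2\re u_i-O(\Lambda).
\]
By \eqref{eq:pos} and \eqref{eq:balanced}, $\sum_a\int_{Y_t}\chi_a\sigma_{\cF_a}\geq cI-O(L)$ with $c>0$. The error in Proposition \ref{prop:action}(4) is $O(\sqrt{LI}+\sL)$. Together with \eqref{eq:cost}, this gives
\[
 \frac c2\,I\leq\cA(t,h_1)-\sum_ib_i(t)+\sum_{i,k}|\lambda_k|^2\re u_i+O(\Lambda+\sL).
\]
Take means and use \eqref{eq:h1}, \eqref{eq:bi} and Lemma \ref{lem:base}. The theorem follows because $\sT$ and $\ell$ are increasing.
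\end{proof}

\section{Intersection of a leaf with theta divisors}

Fix a square root $S$ of $\Omega^1_{\cC/\Delta}$. Give the compact curves $X_t$ their metrics of constant curvature and fixed area; for $g=0$ we use a constant metric on $\cC\cong\mathbf P^1\times\Delta$. For a hermitian holomorphic bundle $(G,h)$ of degree zero and rank $m$ on $X_t$, let $\Det(h)$ be the zeta determinant of $\bar\partial^*\bar\partial$ on $G\otimes S$. We set it equal to zero if there is a kernel.

\begin{Lemma}\label{lem:det}
We have $\log\Det(h)\leq CL(t)$, where $C$ depends only on $g,n,m$.
\end{Lemma}

\begin{proof}
The determinant is continuous in the $\bar\partial$-operator. Polystable structures are dense if $g\geq1$, and if $g=0$ the determinant vanishes unless $G$ is trivial. So we may assume that $G$ has a flat unitary metric and that $H^0(G\otimes S)=0$. By the anomaly formula \cite{BGS}, $-\log\Det$ is Donaldson's functional up to a constant. By convexity we may assume that $h$ is flat.

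The case $g=0$ is now clear. For $g=1$ the formula of Ray and Singer \cite{RS} gives the bound $C\operatorname{Im}\tau$, where $\tau$ is the reduced period.

For $g\geq2$ we use the Selberg trace formula for spinors with unitary coefficients \cite{He}. The heat trace at time $s$ is the sum of a term depending only on $g,m,s$ and a remainder $\Pi(s)$, with
\[
 |\Pi(s)|\lesssim s^{-1/2}\sum_{l}\sum_{k\geq1}\frac{l}{\sinh(kl/2)}\,e^{-c(kl)^2/s}.
\]
Here $c>0$ is absolute and $l$ runs over the lengths of the primitive closed geodesics. The times $s\geq1$ contribute negatively to $\log\Det$. Hence
\[
 \log\Det\leq C+\int_0^1|\Pi(s)|\frac{ds}s\lesssim1+\sum_l l^{-1}e^{-cl^2/2}.
\]
There are $O(e^x)$ primitive geodesics of length at most $x$, with a constant depending only on $g$ \cite[Theorem 4.1.6 and Lemma 6.6.4]{Bu}. So the sum is $O(1+1/\min l)$.

Finally, $\operatorname{Im}\tau$ and $1/\min l$ are $O(L)$. Indeed an essential annulus in $X_t$ contains one of comparable modulus without marked points.
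\end{proof}

The next lemma lets us lower the energy of a metric without moving it far.

\begin{Lemma}\label{lem:compress}
Let $h,h'$ be metrics on a flat bundle over a connected Riemannian manifold, and let $Q\geq1$. Suppose that $|\theta(h)|\leq Q$, and that any two points are joined by a path with $\int(|\theta(h)|+|\theta(h')|)\leq Q$. Then there is a metric $h''$ such that, at every point,
\[
 |\theta(h'')|\lesssim1+|\theta(h')|,\qquad \dist(h,h'')\lesssim Q .
\]
\end{Lemma}

\begin{proof}
The logarithms $x_1\geq\dots\geq x_m$ of the eigenvalues of $h^{-1}h'$ each vary by at most $Q$. Cut this list at the gaps which exceed $4Q$ at a base point. We get a smooth splitting $\bigoplus V_j$, orthogonal for both metrics. Multiply $h'$ on each $V_j$ by a constant so that, at the base point, these gaps become $4Q$ and $x_m$ becomes $0$. The result $h''$ satisfies $\dist(h,h'')\lesssim Q$, and its gaps between blocks are everywhere at least $2Q$.

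The diagonal blocks of $\theta(h'')$ and $\theta(h')$ agree. For each of the three metrics, the other blocks of $\theta$ are $-(\nabla_{jk}+\nabla_{kj}^*)$, where $\nabla_{jk}\colon V_k\to V_j$ is a block of the connection. For $j<k$, in operator norms,
\[
 e^Q|\nabla_{jk}|_h\leq|\nabla_{jk}|_{h''}\leq|\nabla_{jk}|_{h'},\qquad
 |\nabla_{kj}|_{h'}\leq|\nabla_{kj}|_{h''}\leq e^{-Q}|\nabla_{kj}|_h .
\]
It follows that
\[
 |\nabla_{jk}|_{h'}\leq|\theta(h')|+|\nabla_{kj}|_{h''},\qquad
 |\nabla_{kj}|_{h''}\leq Qe^{-Q}+e^{-2Q}|\nabla_{jk}|_{h'} .
\]
So both blocks are $O(1+|\theta(h')|)$ for $h''$.
\end{proof}

Take a metric on $Y_t$ of energy at most $\se(t)+1$, and mollify it at a fixed small scale by centers of mass in $\cP$ \cite{Ka}. We call the result \emph{nearly minimal}. By the Poincar\'e inequality, its $|\theta|^2$ at a point is bounded by a multiple of the original energy on the unit ball around that point. Hence it satisfies
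\begin{equation}\label{eq:nearly}
 \int_{Y_t}|\theta|^2+\sup|\theta|^2\lesssim1+\se,\qquad
 \int_\Gamma(1+|\theta|)\lesssim Q(t):=\sqrt{L(L+\se)}
\end{equation}
for every shortest path $\Gamma$.

We shall also use the following \emph{extension over a cusp}. Suppose that $|\theta(h)|\leq A$ on a boundary circle, where $A\geq1$. The conjugacy class of the local monodromy is fixed, so the circle carries a metric with $|\theta|\lesssim1$. By Lemma \ref{lem:compress} it carries such a metric within distance $O(A)$ of $h$. Put $y=\log(1/|w_i|)$ and join the two metrics by geodesics over $0\leq y\leq1$. This costs energy $O(A^2)$.

\begin{Definition}\rm
An isomonodromic family is \emph{allowed} if its poles lie on finitely many horizontal sections and its monodromy is the direct sum of $\rho$ and a trivial representation.
\end{Definition}

Suppose that $\cG$ has no pole along a horizontal section $x$, and let $W_0\subset W_1\subset\cG|_x$ be flat subbundles. The sections with value in $W_0$ and with covariant derivative in $W_1$ along $x$ form an isomonodromic family with the same monodromy. We call it a \emph{modification} of $\cG$.

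Put $\Psi=\sE+\ell^3$. By (T2), $\Psi(\frac{1+R}2)\lesssim\Psi(R)$.

\begin{Proposition}\label{prop:count}
Let $\cG$ be allowed of degree zero, with $H^0(G_0\otimes S)=0$. Then the set $\Theta=\{t\mid H^0(G_t\otimes S)\neq0\}$ satisfies
\[
 \sum_{t\in\Theta,\ |t|<R}\log\frac R{|t|}\lesssim\Psi(R).
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: reductions.}
Take a logarithmic extension of the complex conjugate of the monodromy of $\cG$, with exponents $-\bar\lambda_k$. Twist it positively and modify it at general new points, until its tensor product with $S$ has no cohomology at $t=0$. Adding it to $\cG$ only enlarges $\Theta$. So we may assume that $\sum_k\lambda_k^2$ is real at every pole.

Mark all the poles, and denote the new objects by primes. We claim that $\se'\lesssim\se+L'$. Suppose that a point of $Y'_t$ lies at a large depth $y$ in an old cusp. By the Schwarz lemma some new marked point has depth at least $y-O(1)$. So there is an essential nonperipheral annulus of modulus $\gtrsim y$, and $y\lesssim L'$. Extend a nearly minimal metric over the old cusps as above, and keep it constant in $y$ for $y\geq1$. This proves the claim. By Lemma \ref{lem:base} we have $\Psi'\lesssim\Psi$, and we drop the primes.

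\emph{Step 2: a potential.}
Let $h$ be a smooth metric on $\cG$. The curvature formula of \cite{BGS} and the Poincar\'e--Lelong formula give
\[
 dd^c\log\Det(h_t)=[\Theta]+\pi_*\ch_2(h)-\frac m{24}\kappa,\qquad \kappa=\pi_*c_1(\Omega^1_{\cC/\Delta})^2,
\]
where the points of $\Theta$ have positive multiplicities. So $W=\log\Det+\cA$ satisfies $dd^cW=[\Theta]-\frac m{24}\kappa$.

A change of $h$ near one value of $t$ changes $W$ by a harmonic function with compact support. Hence $W(t)$ may be computed with any metric on $G_t$.

We have $\kappa=0$ for $g\leq1$. For $g\geq2$ it is a multiple of the Weil--Petersson form \cite{W1}. This is dominated by the Teichm\"uller metric, and hence by the Poincar\'e form of $\Delta$. Since $W(0)$ is finite, Jensen's formula reduces the proposition to the estimate $\langle W\rangle_R\lesssim\Psi(R)$.

\emph{Step 3: a good metric.}
Fix a smooth metric $h_0$ on $G_0$. Define metrics $h_j$ on $Y_{t_j}$ inductively: transport $h_{j-1}$ by (T2), and apply Lemma \ref{lem:compress} with a nearly minimal metric as $h'$. The resulting bound for $\theta(h_j)$ involves only $h'$, so the constants do not accumulate. By \eqref{eq:nearly}, the $j$-th step moves the metric by $O(Q(t_j))$.

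Thus $h_J$ has energy $O(\se+L)$ and satisfies $\sup|\theta|^2\lesssim1+\se$. Under the composite identification of $Y_t$ with $Y_0$, it lies within distance $O(y_0)$ of $h_0$, where
\[
 y_0=2+\sum_jQ(t_j).
\]

Choose the rotation of $w_i$, and the branch of $u_i$, so that the identification of the cusps of $X_t$ and $X_0$ by cusp coordinates agrees with this composite at one boundary point, also on the flat bundles. Extend $h_J$ over $0\leq y\leq1$ as above. For $y\geq y_0$ use the pullback of $h_0$, which is smooth at $p_i$.

The metrics on the circles $y=1$ and $y=y_0$ satisfy $|\theta|\lesssim1$ and are at distance $O(y_0)$. Geodesic interpolation between them therefore has bounded energy density on the cylinder, and energy $O(y_0)$. After smoothing corners we obtain a metric $h$ on $G_t$ with $\cA_i^w\lesssim1+\se+y_0$.

Lemma \ref{lem:det}, Proposition \ref{prop:action}(4) and \eqref{eq:change} now give
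\[
 W(t)\leq C(\se+\sL+y_0)+\sum_i\Bigl(\sum_k\lambda_k^2\Bigr)\re u_i .
\]
By Lemma \ref{lem:base} and the Cauchy--Schwarz inequality, $\langle y_0\rangle_R\lesssim\ell\sqrt{\ell(\ell+\sE)}\lesssim\Psi$. The other terms also have means $O(\Psi)$.
\end{proof}

\section{Upper bound for the growth of a leaf}

Let $\cK$ be the field of meromorphic functions on $\Delta$ with characteristic $O(\Psi)$.

\begin{Lemma}\label{lem:pencil}
Let $\cG_c$ be allowed families of degree zero, depending holomorphically on $c\in\mathbf C$. Let $u$ be meromorphic on $\Delta$ and finite at $0$. Suppose that $H^0(G_{c,0}\otimes S)=0$ for $c\neq u(0)$, and that $H^0(G_{u(t),t}\otimes S)\neq0$ for general $t$. Then $u\in\cK$.
\end{Lemma}

\begin{proof}
By semicontinuity, every solution of $u(t)=c$ lies in the set $\Theta$ of $\cG_c$. Apply Proposition \ref{prop:count} to three values of $c$, and use the second main theorem. It bounds the characteristic of $u$ by $O(\Psi)$ outside a set of radii on which $\int dR/(1-R)$ is finite. For $R$ near $1$ this set does not contain $[R,\frac{1+R}2]$, so the bound holds for all $R$.
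\end{proof}

\begin{Theorem}\label{thm:upper}
We have $\sT(R)\lesssim\sE(R)+\ell(R)^3$.
\end{Theorem}

\begin{proof}
Let $C$ be the generic fiber of $\cC$, a curve over the field of meromorphic functions on $\Delta$. It suffices to show that our parabolic connection on $C$ is defined over $\cK$, for then $\tilde\varphi$ is a $\cK$-point of $M$.

Apply Lemma \ref{lem:base}, also with one more marked point. It shows that $C$, $S$ and all horizontal sections are defined over $\cK$. A rational function on $C$ with values in $\cK$ at infinitely many horizontal sections lies in $\cK(C)$, because $\cK$-points are dense in its graph. Call a rational section of $\cE$ \emph{moderate} if, along all but finitely many horizontal sections, its coordinates in a flat frame lie in $\cK$.

Choose distinct linearly equivalent divisors $D',D''$ of degree $1$ on $X_0$ with $h^0(S(D'))=1$, and extend them horizontally. We give $\cO(D')$ and $\cO(D'')$ the connection $d$. Let $s',s''$ span $H^0(C,S(D'))$ and $H^0(C,S(D''))$ over $\cK$, normalized to be regular and nonzero at $t=0$. Then $f=s''/s'\in\cK(C)$ is nonconstant on $X_0$. For a family $\cG$ put $V(\cG)=H^0(C,\cG\otimes S)/s'$; this is the space of rational sections of $\cG$ obtained by dividing by $s'$. All points chosen below avoid the poles, the divisors $D',D''$, and the zeros of $s'$, $s''$ and $df$ on $X_0$.

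\emph{Step 1: if $\cG$ is allowed and $H^1(G_0\otimes S)=0$, then $V(\cG)$ has a moderate basis.}
Choose distinct horizontal sections $x_j$ and flat covectors $\xi_j$ along them, such that the functionals $s\mapsto\xi_j(s(x_j))$ form a basis of the dual of $V(\cG)$ at $t=0$. Let $(s_k)$ be the dual basis. Take another horizontal section $y$ and a flat covector $\xi\neq0$ along it, and put $u=\xi(s_k(y))$.

Let $\cG_c$ be the modification of $\cG\oplus\cO(D')$ whose sections $(s,\phi)$ satisfy
\[
 \xi_j(s(x_j))=0\ \ (j\neq k),\qquad \xi_k(s(x_k))=\phi(x_k),\qquad \xi(s(y))=c\,\phi(y).
\]
It has degree zero. At $t=0$ and at general $t$, the first two conditions cut out the line spanned by $(s_k,1)$ in $V(\cG\oplus\cO(D'))$. This line satisfies the third condition exactly when $c=u(t)$. So $u\in\cK$ by Lemma \ref{lem:pencil}.

\emph{Step 2: the connection matrix.}
Modify $\cE(ND_1)$, with $N$ large, at general points. We can obtain in this way a family $\cG$ with $h^0(G_0\otimes S)=r$ and $h^1(G_0\otimes S)=0$, such that $G_0\otimes S$ is generically generated by its sections. A moderate basis $s_1,\dots,s_r$ of $V(\cG)$ is then a rational frame of $\cE$.

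For all but finitely many $y$, define $A_y\in\End(\cE|_y)$ by
\[
 \nabla s(y)=A_ys(y)\cdot(df/f)(y)\qquad(s\in V(\cG)).
\]
Let $v$ be a flat vector and $\xi\neq0$ a flat covector along $y$, and put $u=\xi(A_yv)$. Let $\cG_c$ be the modification of $\cG\oplus\cO(D')\oplus\cO(D'')$ along $y$ with
\[
 W_0=\mathbf C\,(v,1,1),\qquad W_1=\ker\bigl(\xi,\ c-\xi(v),\ -c\bigr).
\]
It has colength $r+2$, hence degree zero. At $t=0$ and at general $t$, exactly one element of $V(\cG\oplus\cO(D')\oplus\cO(D''))$ has value $(v,1,1)$ at $y$. Its derivative there is $(A_yv,0,1)\,df/f$, which lies in $W_1$ exactly when $c=u(t)$.

So $A_y$ has entries in $\cK$ in a flat frame. Hence the matrix of $\nabla$ in the frame $(s_k)$, divided by $df/f$, takes values in $\cK$ at almost all $y$. It is therefore defined over $\cK$.

\emph{Step 3: the lattices.}
Every moderate section lies in the $\cK(C)$-span of $s_1,\dots,s_r$. Let $\cE'$ be $\cE$ or one of its parabolic lattices. By Step 1, for large $N$ the sheaf $\cE'(\operatorname{div}s'+ND_1)$ on $C$ is generated by moderate sections. So $\cE'$ is defined over $\cK$.
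\end{proof}

\section{The optimal order of growth}

\begin{Theorem}\label{thm:one}
Every isomonodromic lift of every holomorphic disc satisfies $\sT(R)=O(1/(1-R))$. If the semisimplification of $\rho$ is unitary, then $\sT(R)=O(\ell(R)^3)$.
\end{Theorem}

\begin{proof}
In the second case $\se=0$, as we see by rescaling the graded pieces. For the first assertion it suffices to prove that $\se(t)\lesssim K=K(t)$.

Let $F\colon X_t\to X_0$ be $K$-quasiconformal and compatible with the marking. Its energy on $F^{-1}(Y_0)$ is $O(K)$. Uniformize the preimage of a cusp by a coordinate $v$ with $v(p_i)=0$. By the Schwarz lemma, $|v|$ is bounded below on $Y_t$ by an absolute constant.

In this coordinate $F$ is a quasiconformal self-map of the disc fixing $0$. Write its boundary values as $e^{i\psi(\vartheta)}$ with $\psi$ increasing, and let $\eta$ be the harmonic extension of $\psi(\vartheta)-\vartheta$. By Douglas' formula,
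\[
 \int|d\eta|^2\lesssim1+\int_0^\pi\frac{ds}{s^2}\int_0^{2\pi}\bigl(\psi(\vartheta+s)-\psi(\vartheta)\bigr)^2d\vartheta .
\]

Mori's inequality \cite{Ah} states that $|e^{i\psi(\vartheta+s)}-e^{i\psi(\vartheta)}|\leq16s^{1/K}$. So for $s\leq16^{-K}$ the increment of $\psi$ is comparable to that of $e^{i\psi}$. This part of the integral is bounded by a multiple of the Dirichlet integral of $F$ on the disc, which is $O(K)$. For $s\geq16^{-K}$, the increment lies in $[0,2\pi]$ and has integral $2\pi s$. So this part is at most $4\pi^2\log(16^K\pi)=O(K)$.

On each such disc, replace $F$ by the map $\exp i(\arg v+\eta)$ to the horocycle. We get a map $Y_t\to Y_0$ in the class of the marking, with energy $O(K)$. Pulling back a fixed metric and smoothing proves the assertion.
\end{proof}

For a closed curve $\gamma$, let $l_\rho(\gamma)$ be the maximum of $|\log|\mu||$ over the eigenvalues $\mu$ of $\rho(\gamma)$. A \emph{Teichm\"uller disc} is a disc for which $K(t)$ is the least possible dilatation for every $t$.

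\begin{Theorem}\label{thm:sharp}
In each of the following cases, $(1-R)\sT(R)$ stays between two positive constants as $R\to1$.
\begin{itemize}
\item[(1)] The map $\varphi$ is a Teichm\"uller disc, and $l_\rho(\gamma)\gtrsim\operatorname{length}(\gamma)$ for all but finitely many simple closed geodesics $\gamma$ of $X_0^\circ$. Such $\rho$ occur in every rank $r\geq2$.
\item[(2)] We have $g\geq1$, and $X_t$ is the complex structure for which $\xi+t\bar\xi$ is holomorphic, where $\xi\neq0$ is a holomorphic one-form on $X_0$. The spectral type, exponents and weights are arbitrary, and the initial point avoids a certain real analytic submanifold of codimension two of the fiber of $M$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Theorems \ref{thm:lower} and \ref{thm:one} it suffices to show that $1+\sE(R)\gtrsim1/(1-R)$. Take a nearly minimal metric on $Y_t$.

(1) Consider the length element equal to $|\theta|$ on $Y_t$ and to $\sqrt{1+\se}\,|dw_i|$ on the cusps. Its area is $O(1+\se)$. A simple arc through a cusp is homotopic to a boundary arc whose length is at most a constant times its own. So every simple curve homotopic to $\gamma$ has length $\gtrsim l_\rho(\gamma)$, and
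\[
 l_\rho(\gamma)^2\lesssim(1+\se(t))\Ext_t(\gamma),
\]
where $\Ext_t$ is extremal length on $X_t^\circ$. By Kerckhoff's formula \cite{Ke} there are arbitrarily long simple geodesics with $\Ext_0(\gamma)\geq\frac12K(t)\Ext_t(\gamma)$. Also $\Ext_0(\gamma)\lesssim\operatorname{length}(\gamma)^2$, by compactness of the space of projective measured foliations. Hence $1+\se(t)\gtrsim K(t)$.

The symmetric powers of a Fuchsian representation in $SL_2(\mathbf R)$ satisfy the hypothesis. They are irreducible, so the corresponding parabolic connections are stable.

(2) Let $c\in H^1(X_0^\circ,\mathbf R)$ be the class $\log|\det\rho|$, and let $A$ be its pairing with $[\xi]\in H^1(X_0,\{p_i\};\mathbf C)$. Up to sign, $c$ is represented on $Y_t$ by $\frac12\Tr\theta$. Extend this form over each cusp as a fixed multiple of $d\arg w_i$ plus an exact form of $L^2$-norm $O(\sqrt{1+\se})$. Integrate it against $\xi+t\bar\xi$, which is holomorphic with squared norm $(1-|t|^2)\|\xi\|^2$. We obtain
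\[
 |A+t\bar A|^2\lesssim(1+\se(t))(1-|t|^2).
\]
Taking means gives the claim whenever $A\neq0$.

Tensoring with flat line bundles on $X_0$ acts on the fiber of $M$, and it translates $c$ by arbitrary classes of $H^1(X_0,\mathbf R)$. So $A$ is a real analytic submersion from this fiber to $\mathbf C$, and $\{A=0\}$ has codimension two.
\end{proof}

\end{document}
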